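\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,stmaryrd,mathrsfs}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\bar q}
\newcommand{\nm}[1]{{\interleave #1\interleave}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title{A Sharp Sobolev Theory for Backward Stochastic Partial Differential
Equations with VMO Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
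\maketitle

\begin{abstract}
The Cauchy problem for super-parabolic backward stochastic partial differential
equations in non-divergence form is solved with two derivatives in
$L^p(\Omega\times\bR^d;L^q(0,T))$, for all $1<p,q<\infty$. If $q\le2$, all the
leading coefficients need only be of class $VMO_x$. If $q>2$, the coefficients
acting on the martingale integrand are assumed in addition to be H\"older
continuous of order $1-2/q$, and no weaker modulus of continuity suffices.
Higher regularity and a comparison theorem are also proved.
\end{abstract}

\section{Introduction}

We study the backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{eq}
\left\{\begin{aligned}
-du&=\big[a^{ij}D_{ij}u+b^iD_iu-cu+\sigma^{ik}D_iv^k+\nu^kv^k+F\big]dt-v^kdW^k_t,\\
u(T,x)&=\phi(x),\qquad (t,x)\in[0,T]\times\bR^d.
\end{aligned}\right.
\end{equation}
Here $W$ is a $d_1$-dimensional Wiener process, the coefficients and the data are
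random, and the unknown is an adapted pair $(u,v)$. Such equations occur in control
under partial observation \cite{Be}, in Feynman--Kac formulas with random
coefficients \cite{MY}, and in non-Markovian dynamic programming \cite{Pe}.

Zhou \cite{Zh} developed a $W^n_2$-theory for differentiable coefficients. Du and
Meng \cite{DM} proved that \eqref{eq} has a unique solution with values in
$H^2\times H^1$ as soon as $a$ and $\sigma$ are uniformly continuous in $x$, and Du
and Tang \cite{DT} treated domains. Du, Qiu and Tang \cite{DQT} obtained by duality
an $L^p$-theory for $1<p\le2$, again with continuous leading coefficients. They
treat $p>2$ separately, under further restrictions. Estimates in $W^m_p$, $p\ge2$,
for degenerate equations with differentiable coefficients are given in \cite{DTZ}.
For H\"older spaces, see Tang and Wei \cite{TW} and the recent work of Li, Tang and
Ye \cite{LTY}.

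These Sobolev results fall short of the deterministic theory. There, by Krylov
\cite{K07}, $W^{1,2}_p$-solvability holds for every $p\in(1,\infty)$ if $a$ belongs
to $VMO_x$, that is, if its mean oscillation in $x$, averaged in $t$, is small on
small parabolic cylinders. For forward equations, Krylov \cite{K09} allows $VMO$
coefficients in the drift but keeps the gradient noise coefficient continuous. The
natural question is whether the theorem of \cite{K07} holds for \eqref{eq}, with
$a,\sigma\in VMO_x$, bounded $b,c,\nu$, and all $p$.

We answer this question. The answer is yes for $1<p\le2$, which is new even for
$p=2$. It is no for $p>2$, even if $a=I$ and $\sigma$ is deterministic and
uniformly continuous. For $p>2$ the theorem becomes true when
$\sigma,\nu\in C^{1-2/p}$, and this modulus of continuity is optimal. The
threshold comes from the time variable alone, since in general $v$ is no more than
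square integrable in $t$. We therefore use separate exponents, $p$ for
$(\omega,x)$ and $q$ for $t$. With $q=2$, the $VMO_x$ condition suffices for every
$p$.

We freeze the coefficients separately for each Littlewood--Paley block and each
dyadic cube. Freezing block by block, with a stochastic integrating factor in
Fourier variables, is also used in \cite{LTY}, where $\sigma,\nu\in C^{1+\alpha}$
is shown to be the sharp condition for uniform $C^{2+\alpha}$ estimates. Our
estimate of the freezing error adapts ideas from \cite{K07} and a martingale
argument of Garsia \cite{Ga}. Norms with the time integral inside the space
integral appear for $q=2$ in \cite{DQT,NVW15}.

Section 2 states the results, and Section 3 contains three auxiliary estimates.
Solvability and higher regularity are proved in Section 4, and optimality in
Section 5. Section 6 gives a comparison theorem.

\section{Main results}

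Let $\{\sF_t\}_{t\ge0}$ be the augmented filtration of $W$ and $\sP$ the
predictable $\sigma$-algebra. We write $E_t=E[\,\cdot\,|\sF_t]$ and sum over
repeated coordinate indices. Fix $T>0$ and $p,q\in(1,\infty)$, and put
\[
\bq=\min\{q,2\},\qquad \alpha=1-2/q .
\]
Functions given on a time interval are extended by zero to all $t\in\bR$. Let
$X_{p,q}=L^p(\bR^d;L^q(\bR))$, with norm
$\|f\|_{p,q}=\big\|\,\|f\|_{L^q(dt)}\big\|_{L^p(dx)}$. We denote by $\bH^n_{p,q}$ the
space of $\sP\times B(\bR^d)$-measurable functions on $\Omega\times(0,T)\times\bR^d$
for which
\[
\nm{u}_{n,q}=\sum_{|\beta|\le n}\big(E\|D^\beta u\|_{p,q}^p\big)^{1/p}<\infty .
\]
The exponent $p$ is omitted from this notation. Note that
$\bH^n_{p,p}=L^p(\Omega\times(0,T),\sP;W^n_p)$.

Let $\Delta_j$, $j\ge0$, be the usual Littlewood--Paley operators in $x$. Thus
$\sum_j\Delta_j=\mathrm{Id}$, and for $j\ge1$ the symbol of $\Delta_j$ is
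$\varphi(2^{-j}\xi)$, with $\varphi$ smooth and supported in $\{1/2\le|\xi|\le2\}$.
Terminal values are taken in the Triebel--Lizorkin spaces
$Y^n=F^{n+2-2/q}_{p,q}(\bR^d)$, with norm
\[
\|\phi\|_{Y^n}=\Big\|\Big(\sum_{j\ge0}2^{j(n+2-2/q)q}|\Delta_j\phi|^q\Big)^{1/q}\Big\|_{L^p}.
\]
One has $Y^0=W^1_p$ if $q=2$, and $Y^0=B^{2-2/p}_{p,p}$ if $q=p$.

\begin{defn}
Let $G$ denote the expression in square brackets in \eqref{eq}. A pair $(u,v)$ is a
\emph{strong solution of class $(p,q)$} if $u\in\bH^2_{p,q}$,
$v\in\bH^1_{p,\bq}\cap\bH^0_{p,2}$, and for a.e.\ $x$, almost surely,
\begin{equation}\label{bsde}
u(t,x)=\phi(x)+\int_t^TG(s,x)\,ds-\int_t^Tv^k(s,x)\,dW^k_s,\qquad t\in[0,T].
\end{equation}
\end{defn}

For such a pair, the inequalities of Doob and Burkholder--Davis--Gundy give
\begin{equation}\label{basic}
\big\|\sup_t|u|\big\|_{L^p(\Omega\times\bR^d)}+\nm{v}_{0,2}
\le C\big(\|\phi\|_{L^p(\Omega\times\bR^d)}+\nm{G}_{0,1}\big).
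\end{equation}
In particular $u\in C([0,T];L^p)$ a.s. Fix constants $K\ge1$ and $\kappa\in(0,1)$.

\begin{ass}\label{A1}
The coefficients $a,b,c,\sigma,\nu$ are $\sP\times B(\bR^d)$-measurable and their
entries are bounded by $K$. The matrix $a$ is symmetric, and
$2a-\sigma\sigma^*\ge\kappa I$.
\end{ass}

Following \cite{K07}, define
\[
\osc_\rho(h)=\operatorname*{ess\,sup}_\omega\sup_{\ell\le\rho}\,\sup_{t,x}
\frac1{\ell^2|B_\ell|^2}\int_t^{t+\ell^2}\!\!\int_{B_\ell(x)}\int_{B_\ell(x)}
|h(s,y)-h(s,z)|\,dy\,dz\,ds .
\]

\begin{ass}[$\delta$]\label{A2}
For some $\rho\in(0,1]$ we have $\osc_\rho(a)+\osc_\rho(\sigma)\le\delta$.
\end{ass}

\begin{ass}\label{A3}
If $q>2$, there is a constant $L$ such that, for all $\omega,t,x,y$,
\[
|\sigma(t,x)-\sigma(t,y)|+|\nu(t,x)-\nu(t,y)|\le L|x-y|^\alpha .
\]
Nothing is required if $q\le2$.
\end{ass}

\begin{thm}\label{main}
Let $1<p,q<\infty$. There is $\delta=\delta(d,d_1,p,q,\kappa,K)>0$ such that the
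following holds under Assumptions \ref{A1}, \ref{A2}$(\delta)$ and \ref{A3}. For all
$F\in\bH^0_{p,q}$ and $\phi\in L^p(\Omega,\sF_T;Y^0)$, equation \eqref{eq} has a
unique strong solution of class $(p,q)$, and
\begin{equation}\label{est}
\nm{u}_{2,q}^p+\nm{v}_{1,\bq}^p+E\sup_{t\le T}\|u(t)\|_{Y^0}^p
\le C\big(\nm{F}_{0,q}^p+E\|\phi\|_{Y^0}^p\big),
\end{equation}
where $C$ depends only on $d,d_1,p,q,\kappa,K,T,\rho$ and, if $q>2$, on $L$.
\end{thm}

\begin{rmk}
Assumption \ref{A2} holds for every $\delta$ if $a$ and $\sigma$ are uniformly
continuous in $x$. So the case $p=q=2$ contains the strong solvability theorem
\cite[Theorem 2.2]{DM}, except that our constants may depend on $d_1$. The
assumption also admits discontinuous coefficients, such as bounded predictable
multiples of a cut-off of $\sin\log|\log|x||$. For deterministic equations one takes
$\sigma=0$ and $\nu=0$, and the case $p=q$ gives the non-divergence result of
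\cite{K07}.
\end{rmk}

Neither Assumption \ref{A3} nor the exponent $\bq$ can be improved.

\begin{thm}\label{sharp}
Let $q>2$. Let $\gamma:[0,\infty)\to[0,\infty)$ be continuous, increasing and
concave, with $\gamma(0)=0$ and
$\limsup_{\ell\downarrow0}\ell^{-\alpha}\gamma(\ell)=\infty$. There exist a
deterministic function $\vartheta(x)$ with
\[
|\vartheta|\le1,\qquad|\vartheta(x)-\vartheta(y)|\le\gamma(|x-y|),
\]
and a terminal value $\phi$, the product of a Schwartz function and a Gaussian
random variable, such that neither of the equations
\begin{equation}\label{cex}
-du=(\Delta u+\vartheta D_1v^1)\,dt-v^kdW^k_t,\qquad
-du=(\Delta u+\vartheta v^1)\,dt-v^kdW^k_t
\end{equation}
has a strong solution of class $(p,q)$ with $u(T)=\phi$, for any $p\in(1,\infty)$.
If $\vartheta$ is replaced by $0$, the solution satisfies $v\notin\bH^0_{p,q}$.
\end{thm}

\begin{thm}\label{high}
Let $n\ge1$ and let Assumption \ref{A1} hold. Suppose that the $x$-derivatives of
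the coefficients up to order $n$ are bounded by $K$. If $q>2$, suppose also that
$D^\beta\sigma$ and $D^\beta\nu$ satisfy Assumption \ref{A3} for $|\beta|\le n$. Then
for $F\in\bH^n_{p,q}$ and $\phi\in L^p(\Omega,\sF_T;Y^n)$ the solution of \eqref{eq}
satisfies
\[
\nm{u}_{n+2,q}^p+\nm{v}_{n+1,\bq}^p+E\sup_{t\le T}\|u(t)\|_{Y^n}^p
\le C\big(\nm{F}_{n,q}^p+E\|\phi\|_{Y^n}^p\big),
\]
where $C=C(n,d,d_1,p,q,\kappa,K,T,L)$.
\end{thm}

\section{Auxiliary estimates}

Let $M_t$ and $M_x$ be the uncentered maximal operators in $t$ and in $x$ (over
cubes), and put $\cM=M_tM_x$. Fix an even function
$0\le\chi\in C_0^\infty(B_{1/2})$, $\chi\ne0$. Set $\psi=\Delta\chi$ and
$\psi_j=2^{jd}\psi(2^j\cdot)$. Then $\hat\psi\ne0$ on $\{1/2\le|\xi|\le2\}$. We use
the following known facts, valid for all $p,q,s\in(1,\infty)$.

\begin{enumerate}
\item[(F1)] $M_t$ and $M_x$ are bounded on $X_{p,q}$ and on $X_{p,q}(\ell^s)$.
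\item[(F2)] The Riesz transforms in $x$ are bounded on $X_{p,q}$. Moreover,
\[
\sum_{|\beta|\le n}\|D^\beta f\|_{p,q}\asymp
\Big\|\Big(\sum_{j\ge0}4^{jn}|\Delta_jf|^2\Big)^{1/2}\Big\|_{p,q},\qquad
\Big\|\Big(\sum_{j\ge0}|\psi_j*f|^2\Big)^{1/2}\Big\|_{p,q}\le C\|f\|_{p,q}.
\]
Hence $\|Df\|_{p,q}\le\eps\|D^2f\|_{p,q}+C_\eps\|f\|_{p,q}$.
\item[(F3)] (Stein's inequality.) For any filtration $\{\mathscr G_t\}$ and any
measurable process $h$,
\[
E\big\|t\mapsto E[h_t|\mathscr G_t]\big\|_{L^q}^p\le CE\|h\|_{L^q}^p .
\]
\item[(F4)] For predictable $\Phi^1,\dots,\Phi^{d_1}$ with values in the UMD lattice
$V=L^q(\bR;\ell^2)$,
\[
E\Big\|\int\Phi^k_s\,dW^k_s\Big\|_V^p\asymp
E\Big\|\Big(\int|\Phi_s|^2ds\Big)^{1/2}\Big\|_V^p .
\]
\end{enumerate}
Facts (F1) and (F2) follow from the Fefferman--Stein and Littlewood--Paley
inequalities with $A_p$ weights, by extrapolation \cite{CMP}. Fact (F3) follows from
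the $L^q$-valued Doob inequality \cite{HNVW}. For (F4) see \cite{NVW07}.

In the next two lemmas the time interval is $(\tau,T)$, and the constants do not
depend on $\tau$ or $T$. The first lemma estimates $v$ in terms of $u$ and the
drift.

\begin{lem}\label{lemv}
Let $1<q\le2$ and $n\in\{0,1\}$. Suppose that $u\in\bH^2_{p,q}$,
$v\in\bH^1_{p,q}\cap\bH^0_{p,2}$ and $G\in\bH^0_{p,q}$ satisfy \eqref{bsde} with
$\phi=0$. Then, for every $\mu>0$,
\[
\nm{v}_{n,q}\le C(d,d_1,p,q)\big(\mu^{1/2}\nm{u}_{n+1,q}+\mu^{-1/2}\nm{G}_{0,q}\big).
\]
\end{lem}

\begin{proof}
Write $u_j=\Delta_ju$, and similarly $v_j$ and $G_j$. By the stochastic Fubini
theorem these satisfy \eqref{bsde}. Let $\lambda_j=\mu4^j$, and for $t\in\bR$ set
\[
\Xi_j(t)=\int_t^\infty e^{-\lambda_j(s-t)}(\lambda_ju_j+G_j)(s)\,ds,\qquad
I_j(t)=\int_t^\infty e^{-\lambda_j(s-t)}v_j^k(s)\,dW^k_s .
\]
It\^o's formula for $e^{-\lambda_j(s-t)}u_j(s)$ on $[t\vee\tau,T]$ shows that
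$I_j(t)=\Xi_j(t)-E_{t\vee\tau}\Xi_j(t)$. Also
$|\Xi_j|\le M_t(|u_j|+\lambda_j^{-1}|G_j|)$. By Minkowski's inequality and
(F1)--(F3),
\[
\Big(E\Big\|\Big(\sum_j4^{j(n+1)}|I_j|^2\Big)^{1/2}\Big\|_{p,q}^p\Big)^{1/p}
\le C\big(\nm{u}_{n+1,q}+\mu^{-1}\nm{G}_{0,q}\big).
\]
Apply (F4) for each $x$. The left side is then comparable to
$\mu^{-1/2}(E\|h^{1/2}\|_{p,q}^p)^{1/p}$, where
\[
h=\sum_j\Pi_jg_j,\qquad g_j=4^{jn}|v_j|^2,\qquad
\Pi_jg(t)=\int_t^\infty2\lambda_je^{-2\lambda_j(s-t)}g(s)\,ds .
\]
In view of (F2), it remains to prove, for fixed $(\omega,x)$ and $\theta=q/2$, that
\begin{equation}\label{rev}
\int_\bR\Big(\sum_jg_j\Big)^\theta dt\le C\int_\bR h^\theta\,dt .
\end{equation}
For $\theta=1$ the two integrals are equal. Let $\theta<1$. We may assume that
$0<\int h^\theta<\infty$. Put $w=(M_th^{\theta/2})^{2(1-\theta)/\theta}$. The adjoint
$\Pi_j^*$ is an average dominated by $M_t$, so Jensen's inequality gives
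\[
\Pi_j^*(h^{\theta-1})\ge(\Pi_j^*h^{\theta/2})^{2(\theta-1)/\theta}\ge1/w .
\]
Therefore $\int w^{-1}\sum_jg_j\le\int h^\theta$. Moreover,
$\int w^{\theta/(1-\theta)}=\int(M_th^{\theta/2})^2\le C\int h^\theta$. Now
\eqref{rev} follows from H\"older's inequality.
\end{proof}

From now on, fix $r$ with $1<r<\min\{p,q,2\}$, and put $c_0=\kappa/16$. For
$(t,x)\in\bR^{1+d}$ define
\begin{gather*}
k_j(s,y)=2^{j(d+2)}e^{-c_04^js}(1+2^j|y|)^{-d-3},\\
\cK_jf(t,x)=\Big(\int_t^\infty\!\!\int_{\bR^d}k_j(s-t,x-y)\,|\psi_j*f(s,y)|^r\,dy\,ds\Big)^{1/r}.
\end{gather*}
Since $(\cK_jf)^r\le C\cM|\psi_j*f|^r$, facts (F1) and (F2) give
\begin{equation}\label{K}
\Big\|\Big(\sum_{j\ge0}|\cK_jf|^2\Big)^{1/2}\Big\|_{p,q}\le C\|f\|_{p,q}.
\end{equation}

\begin{lem}\label{frozen}
Let $\bar a(t)$ and $\bar\sigma(t)$ be independent of $x$ and satisfy Assumption
\ref{A1}. Let $H\in\bH^0_{p,1}$, and let $(u,v)$ be a strong solution of class
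$(p,q)$ of
\[
-du=(\bar a^{ij}D_{ij}u+\bar\sigma^{ik}D_iv^k+H)\,dt-v^kdW^k_t,\qquad u(T)=0 .
\]
Then, for $j\ge1$, $t\in[\tau,T]$ and $x\in\bR^d$, almost surely
\[
4^j|\Delta_ju(t,x)|\le C(d,d_1,r,\kappa,K)\big(E_t[\cK_jH(t,x)^r]\big)^{1/r}.
\]
\end{lem}

\begin{proof}
Fix $t$. For $s\ge t$ put
\[
S_s=\int_t^s\bar\sigma\,dW,\qquad
\Lambda_s=\int_t^s\big(\bar a-\tfrac12\bar\sigma\bar\sigma^*\big)\,ds'.
\]
Then $\frac\kappa2(s-t)I\le\Lambda_s\le dK(s-t)I$. Let $N_s$ be the kernel with symbol
$\varphi(2^{-j}\xi)\hat\psi(2^{-j}\xi)^{-1}e^{-\Lambda_s\xi\cdot\xi}$. Rescaling
$\xi$ and integrating by parts, we get $4^j|N_s(y)|\le Ck_j(s-t,y)$. We claim that
\begin{equation}\label{rep}
\Delta_ju(t,x)=E_t\int_t^T\big(N_s*\psi_j*H(s)\big)(x+S_s)\,ds .
\end{equation}

Suppose first that $u,v,H$ vanish outside a fixed ball. For each $\xi$ the Fourier
transforms satisfy
\[
-d\hat u=\big(-(\bar a\xi\cdot\xi)\hat u+i\bar\sigma^*\xi\cdot\hat v+\hat H\big)ds-\hat v\cdot dW_s .
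\]
The process $\Gamma_s=\exp(i\xi\cdot S_s-\Lambda_s\xi\cdot\xi)$ satisfies
$|\Gamma|\le1$ and
$d\Gamma=\Gamma(-\bar a\xi\cdot\xi\,ds+i\bar\sigma^*\xi\cdot dW_s)$. So the drift of
$\Gamma\hat u$ is $-\Gamma\hat H$, and its martingale part is a true martingale by
\eqref{basic}. Thus $\hat u(t)=E_t\int_t^T\Gamma_s\hat H(s)\,ds$, which gives
\eqref{rep}.

In general, multiply $(u,v)$ by a cut-off $\zeta(x/m)$ and let $m\to\infty$. The
corresponding free terms converge to $H$ in $\bH^0_{p,1}$. We have
\begin{equation}\label{peetre}
4^j|N_s(x+S_s-y)|\le C(1+2^j|S_s|)^{d+3}k_j(s-t,x-y),
\end{equation}
and $\sup_s|S_s|$ has moments of all orders. Hence both sides of \eqref{rep}
converge in $L^1(\Omega)$, and the claim follows.

Insert \eqref{peetre} in \eqref{rep}, and apply H\"older's inequality with exponents
$r$ and $r'$ to the integral $E_t\iint(\cdots)\,k_j\,dy\,ds$. The factor containing
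$S$ is bounded by a constant, because
$E_t(1+2^j|S_s|)^m\le C_m(1+4^j(s-t))^{m/2}$ for every $m$. The lemma follows.
\end{proof}

The last lemma is deterministic. For a cube $U\subset\bR^d$, let $h_U(t)$ be the
mean of $h(t,\cdot)$ over $U$. Let $U_j(x)$ be the dyadic cube of side $2^{-j}$
containing $x$.

\begin{lem}\label{comm}
For every $\eps>0$ there is $\delta=\delta(\eps,d,p,q,r,\kappa,K)>0$ with the
following property. If $|h|\le K$ and $\osc_\rho(h)\le\delta$, then there is
$J\ge0$, depending only on the same parameters and $\rho$, such that for all
$f\in X_{p,q}$
\[
\Big\|\Big(\sum_{j>J}|T_jf|^2\Big)^{1/2}\Big\|_{p,q}\le\eps\|f\|_{p,q},
\qquad T_jf(t,x):=\cK_j\big[(h-h_{U_j(x)})f\big](t,x).
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\mathcal D_j$ be the partition of $\bR^{1+d}$ into dyadic
parabolic cubes $Q=I\times U$, where $|I|=4^{-j}$ and $U$ has side $2^{-j}$. For
$R\ge1$, let $Q^R=I^R\times U^R$, where $I^R$ and $U^R$ are the concentric dilations
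of $I$ and $U$ by the factor $2R+1$. Define a function $\beta_j$, constant on each
$Q\in\mathcal D_j$, by
\[
\beta_j|_Q=\Big(\frac1{|Q^R|}\int_{Q^R}\big|\psi_j*[(h-h_U)f]\big|^r\Big)^{1/r}.
\]
If $(t,x)\in Q$, $(s,y)\notin Q^R$ and $s>t$, then
\[
k_j(s-t,x-y)\le CR^{-1}2^{j(d+2)}e^{-c_04^j(s-t)/2}(1+2^j|x-y|)^{-d-1}.
\]
Splitting the integral that defines $T_jf$, we obtain
\[
T_jf\le C_R\beta_j+CR^{-1/r}\big[\cM\big(|\psi_j*(hf)|^r+|\psi_j*f|^r\big)\big]^{1/r}.
\]
By (F1) and (F2), the last term contributes at most $CR^{-1/r}\|f\|_{p,q}$. Fix $R$
with $CR^{-1/r}\le\eps/2$, and then $J$ with $(2R+3)\sqrt d\,2^{-J}\le\rho$. It now
suffices to prove, for some $\theta=\theta(p,q,r)>0$, that
\begin{equation}\label{beta}
\Big\|\Big(\sum_{j>J}\beta_j^2\Big)^{1/2}\Big\|_{p,q}\le C_R\delta^\theta\|f\|_{p,q}.
\end{equation}

\emph{Step 2.} Choose $r<s<s_1<\min\{p,q,2\}$, and put $\theta=1/s-1/s_1$. Fix $n>J$
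and $Q_0=I_0\times U_0\in\mathcal D_n$. Set
\[
Q^*=Q_0^{R+1},\qquad g=(h-h_{U_0})1_{Q^*},\qquad f_0=f1_{Q^*}.
\]
By the choice of $J$, we have $\|g\|_{L^1}\le C_R\delta|Q_0|$. Since $g$ is bounded,
$\|g\|_{L^{1/\theta}}\le C_R(\delta|Q_0|)^\theta$.

Let $Q=I\times U\in\mathcal D_j$ be contained in $Q_0$. On $Q^R$ we have
\[
\psi_j*[(h-h_U)f]=\psi_j*(gf_0)-g_U\,\psi_j*f_0,\qquad|g_U|\le C_RM_xg .
\]
Hence, on $Q_0$ and for all $j\ge n$,
\[
\beta_j^r\le C_R\,\cM\big(|\psi_j*(gf_0)|^r+|M_xg|^r|\psi_j*f_0|^r\big).
\]
Using (F1), (F2) and H\"older's inequality in the spaces over $\bR^{1+d}$, we get
\begin{align*}
\Big\|\Big(\sum_{j\ge n}\beta_j^2\Big)^{1/2}\Big\|_{L^s(Q_0)}
&\le C_R\|gf_0\|_{L^s}+C_R\Big\|M_xg\,\Big(\sum_j|\psi_j*f_0|^2\Big)^{1/2}\Big\|_{L^s}\\
&\le C_R\|g\|_{L^{1/\theta}}\|f_0\|_{L^{s_1}}.
\end{align*}
Consequently, with $f^*=(\cM|f|^{s_1})^{1/s_1}$,
\begin{equation}\label{loc}
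\int_{Q_0}\Big(\sum_{j\ge n}\beta_j^2\Big)^{1/2}\le C_R\delta^\theta\int_{Q_0}f^*,
\qquad Q_0\in\mathcal D_n,\quad n>J .
\end{equation}

\emph{Step 3.} We conclude by Garsia's summation argument. Put
$A_n=(\sum_{J<j\le n}\beta_j^2)^{1/2}$, so that $A_J=0$. Let $0\le w\in X_{p',q'}$,
and let $w_n$ be its average on the cubes of $\mathcal D_n$. Set
$w_n^*=\max_{J<j\le n}w_j$ and $w_J^*=0$. Both $A_n$ and $w_n^*$ increase with $n$
and are constant on the cubes of $\mathcal D_n$. Also
$A_N-A_{n-1}\le(\sum_{j\ge n}\beta_j^2)^{1/2}$. Summation by parts and \eqref{loc}
give, for every $N>J$,
\begin{align*}
\int A_Nw&=\sum_{n=J+1}^N\int(A_n-A_{n-1})w_n
\le\sum_{n=J+1}^N\int(A_n-A_{n-1})w_n^*\\
&=\sum_{n=J+1}^N\int(A_N-A_{n-1})(w_n^*-w_{n-1}^*)
\le C_R\delta^\theta\int f^*\,\cM w .
\end{align*}
By (F1), the last integral is at most $C\|f\|_{p,q}\|w\|_{p',q'}$. Duality and
monotone convergence yield \eqref{beta}.
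\end{proof}

\section{Proof of Theorems \ref{main} and \ref{high}}

We begin with the a priori estimate. For Theorem \ref{high} we need it also for
systems in which $u$ and each $v^k$ are vectors, $a^{ij}$ and $\sigma^{ik}$ are
scalars, and $b^i,c,\nu^k$ are matrices. The proof below covers this case, since the
lower order terms are only treated as free terms. The constants then depend on the
number of components.

\begin{prop}\label{apriori}
There is $\delta=\delta(d,d_1,p,q,\kappa,K)>0$ such that, under Assumptions
\ref{A1}, \ref{A2}$(\delta)$ and \ref{A3}, every strong solution of class $(p,q)$
satisfies \eqref{est}. The same holds on any interval $[t_0,T]\subset[0,T]$.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to $\phi=0$.} By the heat semigroup characterization of
$F^{2-2/q}_{p,q}$ \cite[Section 2.6.4]{Tr} and (F2),
\[
\sum_{|\beta|\le2}\|1_{(0,1)}(t)D^\beta e^{t\Delta}\phi\|_{p,q}\le C\|\phi\|_{Y^0}.
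\]
On $(T,T+1]$ put $u(t)=(T+1-t)e^{(t-T)\Delta}\phi$, $v=0$, $a=I$ and
$F=-\partial_tu-\Delta u$, and let the other coefficients vanish. The extended pair
is a strong solution with zero terminal value, and the assumptions are preserved. So
we may assume that $\phi=0$.

In Steps 2--4 we restrict all functions to $(\tau,T)$. We write $C_0$ for constants
depending only on $d,d_1,p,q,\kappa,K$. The constants $C$ may also depend on
$T,\rho,L$ and on the parameter $\eps$ below, but not on $\tau$.

\emph{Step 2. Estimate of $v$.} We have
$\nm{G}_{0,\bq}\le C_0(\nm{u}_{2,\bq}+\nm{v}_{1,\bq}+\nm{F}_{0,\bq})$. Lemma
\ref{lemv}, with exponent $\bq$, $n=1$ and $\mu$ large, therefore gives
\begin{equation}\label{v}
\nm{v}_{1,\bq}+\nm{G}_{0,\bq}\le C_0\big(\nm{u}_{2,\bq}+\nm{F}_{0,\bq}\big).
\end{equation}

\emph{Step 3. Freezing the coefficients.} Let $\eps\in(0,1)$, and take $\delta$ and
$J$ from Lemma \ref{comm}. For a dyadic cube $U$, the means $a_U$ and $\sigma_U$
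satisfy Assumption \ref{A1} by Jensen's inequality. The pair $(u,v)$ solves the
equation of Lemma \ref{frozen} with these coefficients and with the free term
\[
H_U=(F+b^iD_iu-cu)+(a-a_U)^{ij}D_{ij}u+(\sigma-\sigma_U)^{ik}D_iv^k+\nu^kv^k .
\]
For $(t,x)\in\bR^{1+d}$ define
\[
Z_j(t,x)=\cK_jH_{U_j(x)}(t,x),\qquad Z=\Big(\sum_{j>J}Z_j^2\Big)^{1/2},\qquad
\nm{Z}=(E\|Z\|_{p,q}^p)^{1/p}.
\]
By Lemma \ref{frozen},
\begin{equation}\label{pt}
4^j|\Delta_ju(t,x)|\le C_0\big(E_t[Z_j(t,x)^r]\big)^{1/r},\qquad j>J .
\end{equation}
Since $r<2$, Minkowski's inequality bounds the $\ell^2$ norm in $j$ of the right side
by $C_0(E_tZ^r)^{1/r}$. Apply (F3) with exponents $p/r$ and $q/r$, and then (F2). We
obtain
\begin{equation}\label{uZ}
\nm{u}_{2,q}\le C_0\nm{Z}+C_04^J\nm{u}_{0,q}.
\end{equation}

\emph{Step 4. Estimate of $Z$.} We claim that
\begin{equation}\label{Z}
\nm{Z}\le C_0\eps\nm{u}_{2,q}+C\big(\nm{F}_{0,q}+\nm{u}_{0,q}+1_{\{q>2\}}\nm{u}_{2,2}\big).
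\end{equation}
For the first term of $H_U$ this follows from \eqref{K} and the interpolation
inequality in (F2). For the second it follows from Lemma \ref{comm}, applied for
each $\omega$. It remains to treat the two terms containing $v$.

Let $q\le2$. By Lemma \ref{comm} and \eqref{K}, these terms contribute at most
$C_0\eps\nm{v}_{1,q}+C_0\nm{v}_{0,q}$. Lemma \ref{lemv}, with $n=0$ and
$\mu=\eps^{-2}$, gives
\[
\nm{v}_{0,q}\le C_0\eps^{-1}\nm{u}_{1,q}+C_0\eps\nm{G}_{0,q}.
\]
Now \eqref{v} and interpolation yield \eqref{Z}.

Let $q>2$, and put $g_0=M_x(|v|+|Dv|)$. For $x\in U=U_j(x)$ and any $y$, Assumption
\ref{A3} gives
\[
\big|\psi_j*[(\sigma-\sigma_U)^{ik}D_iv^k](s,y)\big|
\le C2^{-j\alpha}(1+2^j|x-y|)^\alpha g_0(s,y).
\]
Next write $\nu=(\nu-\nu(s,y))+\nu(s,y)$. Since $\psi=\Delta\chi$, we have
$|\psi_j*v|\le C2^{-j}M_x|Dv|$. Hence
\[
|\psi_j*(\nu^kv^k)(s,y)|\le C2^{-j\alpha}g_0(s,y).
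\]
Let $Z_j'$ denote the contribution of these two terms to $Z_j$, and put
$g=(M_xg_0^r)^{1/r}$. As $\alpha r<2$, we find that
\begin{align*}
\Big(\sum_{j>J}Z_j'(t,x)^2\Big)^{r/2}\le\sum_{j>J}Z_j'(t,x)^r
&\le C\int_t^\infty\sum_{j\ge0}4^{j(1-\alpha r/2)}e^{-c_04^j(s-t)}g(s,x)^r\,ds\\
&\le C\int_t^\infty(s-t)^{\alpha r/2-1}g(s,x)^r\,ds .
\end{align*}
We have $\alpha r/2=r/2-r/q$ and $2/r>1$. By the Hardy--Littlewood--Sobolev
inequality, the fractional integral above maps $L^{2/r}(\bR)$ into $L^{q/r}(\bR)$.
Together with (F1), this shows that the contribution to $\nm{Z}$ is at most
\[
C(E\|g\|_{p,2}^p)^{1/p}\le C\nm{v}_{1,2}.
\]
Now \eqref{v} yields \eqref{Z}.

\emph{Step 5. Iteration in time.} Fix $\eps$ so small that the first term in
\eqref{Z} can be absorbed in \eqref{uZ}. This fixes $\delta$ in terms of
$d,d_1,p,q,\kappa,K$ only. Let $N(\tau)$ be the norm $\nm{u}_{2,q}$ on $(\tau,T)$,
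with $N(\tau)=0$ for $\tau\ge T$. We have shown that
\[
N(\tau)\le C\big(\nm{F}_{0,q}+\nm{u}_{0,q}+1_{\{q>2\}}\nm{u}_{2,2}\big).
\]
Split the last two norms at the time $\tau+h$. The parts over $(\tau+h,T)$ are at
most $CN(\tau+h)$. Over $(\tau,\tau+h)$, estimates \eqref{basic} and \eqref{v} bound
the first norm by $Ch^{1/q}(N(\tau)+\nm{F}_{0,q})$. If $q>2$, H\"older's inequality
bounds the second by $h^{\alpha/2}N(\tau)$. So, for a small $h$ independent of
$\tau$,
\[
N(\tau)\le C\big(\nm{F}_{0,q}+N(\tau+h)\big).
\]
Finitely many iterations, followed by \eqref{v} and \eqref{Z}, give on the whole
interval
\begin{equation}\label{all}
\nm{u}_{2,q}+\nm{v}_{1,\bq}+\nm{G}_{0,\bq}+\nm{Z}\le C\nm{F}_{0,q}.
\end{equation}

\emph{Step 6. The supremum in time.} By the definition of $\cK_j$, we have
$Z_j(t,x)\le CZ_j(t',x)$ for $t'\in(t-4^{-j},t-4^{-j-1})$. These intervals are
disjoint. Therefore
\[
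\sum_{j>J}4^{-j}Z_j(t,x)^q\le C\int_\bR Z(t',x)^q\,dt'=:C\zeta(x)^q .
\]
By \eqref{pt} and Minkowski's inequality,
\[
\Big(\sum_{j>J}2^{j(2-2/q)q}|\Delta_ju(t,x)|^q\Big)^{1/q}\le C\big(E_t[\zeta(x)^r]\big)^{1/r}.
\]
The left side is lower semicontinuous in $t$, so its supremum may be taken over
rational times and the endpoints. By Doob's inequality with exponent $p/r$, this
supremum has $L^p(\Omega\times\bR^d)$ norm at most $C\nm{Z}$. The blocks with
$j\le J$ are bounded by $CM_x(\sup_t|u|)$, which is controlled by \eqref{basic}.
Together with \eqref{all}, this proves \eqref{est}.
\end{proof}

For existence we start from the $L^2$-theory. By \cite[Theorem 2.3]{DM}, if
Assumption \ref{A1} holds and all $x$-derivatives of the coefficients are bounded,
then \eqref{eq} has a unique solution of class $(2,2)$ and, for every $n\ge1$,
\begin{equation}\label{DM}
E\sup_t\|u\|_{H^{n+1}}^2+E\int_0^T\big(\|u\|_{H^{n+2}}^2+\|v\|_{H^{n+1}}^2\big)dt
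\le C_nE\Big(\|\phi\|_{H^{n+1}}^2+\int_0^T\|F\|_{H^n}^2dt\Big),
\end{equation}
provided that the right side is finite.

\begin{lem}\label{smooth}
Let Assumption \ref{A1} hold. Suppose that the coefficients, $F$ and $\phi$ are
bounded together with each of their $x$-derivatives, and that $F$ and $\phi$ vanish
outside a fixed ball. Then the solution satisfies $u\in\bH^n_{p,q}$ and
$v\in\bH^n_{p,2}$ for every $n$.
\end{lem}

\begin{proof}
Let $A\in\sF_t$. By uniqueness on $[t,T]$, the solution with data
$1_A1_{(t,T]}F$ and $1_A\phi$ equals $1_A(u,v)$ on $[t,T]$. Since $A$ is arbitrary,
\eqref{DM} gives
\[
\|u(t)\|_{H^n}^2+E_t\int_t^T\|v\|_{H^n}^2\,ds\le C_n\quad\text{a.s.}
\]
By the energy inequality for increasing processes,
$\int_0^T\|v\|_{H^n}^2\,ds$ has moments of all orders.

Let $w=(1+|x|^2)^d$. Multiplying \eqref{eq} by $w$ leads to an equation for
$(wu,wv)$ with the same $a$ and $\sigma$, whose other coefficients and data again
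satisfy the hypotheses. Its solution, divided by $w$, equals $(u,v)$ by uniqueness.
So the above bounds hold for $(wu,wv)$, and the lemma follows from the Sobolev
embedding theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness and \eqref{est} follow from Proposition \ref{apriori}. To prove existence,
mollify all coefficients in $x$ with the same nonnegative kernel. By Jensen's
inequality and translation invariance, Assumptions \ref{A1}--\ref{A3} hold for the
mollified coefficients with the same constants. These coefficients converge
boundedly and almost everywhere. By truncation and mollification, choose data
$F_m,\phi_m$ as in Lemma \ref{smooth} that converge to $F$ and $\phi$ in
$\bH^0_{p,q}$ and $L^p(\Omega;Y^0)$.

By Lemma \ref{smooth}, the corresponding solutions $(u_m,v_m)$ are of class $(p,q)$.
By Proposition \ref{apriori} and \eqref{basic}, they are bounded in the reflexive
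space $\bH^2_{p,q}\times(\bH^1_{p,\bq}\cap\bH^0_{p,2})$. Let $(u,v)$ be the weak limit
of a subsequence.

The product of a mollified coefficient and a fixed element of $\bH^0_{p',\bq'}$
converges strongly, by dominated convergence. Hence the drifts $G_m$ converge weakly
in $\bH^0_{p,\bq}$ to the drift $G$ associated with $(u,v)$. The right side of
\eqref{bsde} is a bounded linear function of $(\phi,G,v)$ with values in
$L^p(\Omega;X_{p,q})$, so it is weakly continuous. Thus \eqref{bsde} holds almost
everywhere. Its right side provides the required version of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Since $a$ and $\sigma$ are Lipschitz continuous in $x$, Assumption \ref{A2} holds
for any $\delta$, with $\rho$ depending only on $\delta,d,d_1,K$. Repeat the
preceding approximation, with data converging in $\bH^n_{p,q}$ and
$L^p(\Omega;Y^n)$.

By the Leibniz rule, the vector $(D^\beta u_m,D^\beta v_m)_{|\beta|\le n}$ solves a
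system of the type covered by Proposition \ref{apriori}. The entries of its matrices
$b^i$ and $c$ are linear combinations of derivatives of order at most $n$ of the
mollified $a,b,c$. The entries of its matrices $\nu^k$ are linear combinations of
such derivatives of the mollified $\sigma,\nu$. So the assumptions hold uniformly in
$m$.

Passing to the weak limit as before, we see that
$(D^\beta u,D^\beta v)_{|\beta|\le n}$ is a strong solution of class $(p,q)$ of the
limiting system. Apply Proposition \ref{apriori} to it, and use
$\|\phi\|_{Y^n}\asymp\sum_{|\beta|\le n}\|D^\beta\phi\|_{Y^0}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\emph{Step 1. The construction.} By the hypothesis on $\gamma$, we can choose real
numbers $N_n\ge2$, $n\ge1$, such that
\[
N_{n+1}\ge N_n+2,\qquad N_n^{-2}<T,\qquad\gamma(1/N_n)\le1,\qquad
\gamma(1/N_n)N_n^\alpha\ge8^n .
\]
Put $\eps_n=2^{-n-1}\gamma(1/N_n)$, and define
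\[
\vartheta(x)=\sum_n\eps_n\cos(N_nx^1),\qquad
\theta(t)=\sum_n2^{-n}N_n1_{(T-N_n^{-2},T)}(t).
\]
Then $|\vartheta|\le1$ and $\|\theta\|_{L^2}\le1$. Since $\gamma$ is concave and
increasing, $\gamma(1/N)\min\{1,N\ell\}\le\gamma(\ell)$. Hence
$|\vartheta(x)-\vartheta(y)|\le\gamma(|x-y|)$.

Take a real function $g\ne0$ with $\hat g\in C_0^\infty(B_1)$, and set
\[
\xi_t=\int_0^t\theta\,dW^1,\qquad\phi=\xi_Tg,\qquad w(t)=e^{(T-t)\Delta}g .
\]
Let $g_1=D_1g$ for the first equation in \eqref{cex}, and $g_1=g$ for the second.
Define
\[
f(t)=\theta(t)\,\vartheta\,e^{(T-t)\Delta}g_1,\qquad
z(t)=\int_t^Te^{(s-t)\Delta}f(s)\,ds .
\]
We have $f\in\bH^0_{p,2}$. Apply Theorem \ref{main} to the heat equation with free
term $f$ and zero terminal value, and take expectations. This shows that
$z\in\bH^2_{p,2}$. By It\^o's formula,
\[
u=\xi_tw+z,\qquad v=(\theta w,0,\dots,0)
\]
is a strong solution of class $(p,2)$ of the equation under consideration, with
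$u(T)=\phi$. It is the only one, by Theorem \ref{main} with time exponent $2$.

A solution of class $(p,q)$ is also of class $(p,2)$. If one existed, it would
therefore equal $(u,v)$, and $\Delta z=E\Delta u$ would belong to $X_{p,q}$. We show
that this is false.

\emph{Step 2. A lower bound.} Put $\eta_n=\cos(N_nx^1)g_1$. Its Fourier transform is
supported in the two balls $B_1(\pm N_ne_1)$, and all these balls are disjoint. In
particular $\|\eta_n\|_{L^2}^2=\frac12\|g_1\|_{L^2}^2>0$. With the unitary Fourier
transform, Plancherel's formula gives
\begin{align*}
m_n(t)&:=-\int_{\bR^d}\Delta z(t)\,\eta_n\,dx\\
&=\eps_n\int_t^T\theta(s)\sum_\pm\int_{B_1(\pm N_ne_1)}
|\zeta|^2e^{-(s-t)|\zeta|^2-(T-s)|\zeta\mp N_ne_1|^2}|\hat\eta_n(\zeta)|^2\,d\zeta\,ds .
\end{align*}
Let $t\in(T-N_n^{-2},T-\frac12N_n^{-2})$. Then the exponential is at least $e^{-5}$,
$|\zeta|\ge N_n/2$, and $\int_t^T\theta\,ds\ge2^{-n-1}N_n^{-1}$. Hence
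$m_n(t)\ge c_12^{-n}\eps_nN_n$, with $c_1>0$ independent of $n$. By the inequalities
of Minkowski and H\"older,
\[
\|g_1\|_{L^{p'}}\|\Delta z\|_{p,q}\ge\|m_n\|_{L^q}
\ge\tfrac12c_12^{-n}\eps_nN_n^{1-2/q}\ge\tfrac14c_12^n .
\]
Letting $n\to\infty$, we conclude that $\Delta z\notin X_{p,q}$.

Finally, if $\vartheta$ is replaced by $0$, then $z=0$ and still $v^1=\theta w$. Since
$\|\theta\|_{L^q}\ge2^{-n}N_n^\alpha\ge4^n$ for every $n$, the function $\theta$ is not
in $L^q$ near $T$. As $w(t,x)\to g(x)$ when $t\uparrow T$, we get
$v\notin\bH^0_{p,q}$. \qed

\section{An application: a comparison theorem}

The comparison theorem of Du and Meng \cite[Theorem 5.1]{DM} states that, for
$p=q=2$ and uniformly continuous $a$ and $\sigma$, nonnegative data give a
nonnegative $u$. See also \cite{DQT}. It extends to the present setting.

\begin{thm}
Under the assumptions of Theorem \ref{main}, let $F\ge0$ and $\phi\ge0$. Then,
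almost surely, $u(t,\cdot)\ge0$ for all $t\in[0,T]$.
\end{thm}

\begin{proof}
In the proof of Theorem \ref{main}, the data $F_m$ and $\phi_m$ can be chosen
nonnegative. The mollified coefficients are smooth in $x$, so $u_m\ge0$ by
\cite[Theorem 5.1]{DM}. The cone of nonnegative functions is weakly closed in
$\bH^0_{p,q}$. Hence $u\ge0$ almost everywhere. Since $u\in C([0,T];L^p)$ a.s., the
inequality holds for all $t$.
\end{proof}

\end{document}
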